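\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Basic notation and terminology}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathscr{A}}
\newcommand{\CJ}{\mathscr{J}}
\newcommand{\CK}{\mathscr{K}}
\newcommand{\CX}{\mathscr{X}}
\newcommand{\CO}{\mathscr{O}}
\newcommand{\CI}{\mathscr{I}}
\newcommand{\CL}{\mathscr{L}}
\newcommand{\CM}{\mathscr{M}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ut}{\mathfrak{ut}}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\inv}{^{-1}}
\newcommand{\trp}{^{\mathtt{T}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
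\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Involutive algebra groups in arbitrary characteristic]{A supercharacter theory for involutive algebra groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CJ$ be a finite nilpotent ring with an involution $\sigma$, let $P=1+\CJ$, and let $C_P(\sigma)=\{x\in P : \sigma(x)=x\inv\}$. Andr\'e, Freitas and Neto constructed a supercharacter theory for $C_P(\sigma)$ when $\CJ$ is an algebra over a field of odd characteristic. We extend it to every $\CJ$, with no restriction on the characteristic, and to the subgroups defined by quadratic forms. In particular we obtain supercharacter theories for the Sylow $2$-subgroups of the classical groups in characteristic $2$. For the symplectic groups, the intersections with the superclasses of $P$ no longer form a supercharacter theory. We prove that ours is the coarsest theory which refines them, we parametrise its superclasses and supercharacters, and we give a product formula for the supercharacter values.
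\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Supercharacter theories were axiomatised by P. Diaconis and I.M. Isaacs \cite{DI}, following work of C. Andr\'e \cite{And} and N. Yan \cite{Yan} on the group $\UT_n(\kk)$ of upper unitriangular matrices over a finite field $\kk$. They provide a workable substitute for the character table when the latter is out of reach.

For a finite group $G$ and $X\subseteq\Irr(G)$, put $\varsigma_X=\sum_{\chi\in X}\chi(1)\chi$. A partition $\CX$ of $\Irr(G)$ and a partition $\CK$ of $G$ form a \emph{supercharacter theory} if
\begin{enumerate}
\item[(S1)] $|\CX|=|\CK|$;
\item[(S2)] $\{1\}\in\CK$;
\item[(S3)] each $\varsigma_X$, for $X\in\CX$, is constant on each member of $\CK$.
\end{enumerate}
The $\varsigma_X$ are the \emph{supercharacters}, and the members of $\CK$ are the \emph{superclasses}. The functions $\varsigma_X/|G|$ are orthogonal idempotents for convolution, and they form a basis of the space of \emph{superclass functions} (functions constant on superclasses). This space is therefore closed under convolution. In particular, the product of two unions of superclasses is a union of superclasses.

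If $\CJ$ is a finite nilpotent algebra, the sets $1+PaP$, for $a\in\CJ$, are the superclasses of a theory for the algebra group $P=1+\CJ$ \cite{DI}; see \cite{ANi} for nilpotent rings. Suppose that $\CJ$ has an involution $\sigma$, written $a\mapsto\bar a$, and let
$$C_P(\sigma)=\{x\in P:\bar xx=1\},\qquad C_\CJ(\sigma)=\{w\in\CJ:\bar w=-w\}.$$
Andr\'e, Freitas and Neto \cite{AFN} proved that, in odd characteristic, the non-empty sets $(1+PaP)\cap C_P(\sigma)$ are the superclasses of a theory for $C_P(\sigma)$. The Cayley transform takes them to the orbits of the action $w\mapsto zw\bar z$ of $P$ on $C_\CJ(\sigma)$, and the supercharacters are the orbit sums of additive characters of $C_\CJ(\sigma)$. The Sylow subgroups of the symplectic and orthogonal groups had been treated by Andr\'e and Neto \cite{AN1,AN2}. S. Andrews \cite{Andrews} obtained the theorem for pattern groups, including the unitary case, and A.N. Panov \cite{Pan} refined the theory for the orthogonal groups. All these works on groups defined by involutions assume odd characteristic. The proof in \cite{AFN} needs this both for the Cayley transform and for the Glauberman correspondence.

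The aim of this paper is to remove that assumption. Our main result (Theorem~\ref{thm:main}) states that, for every finite nilpotent ring with involution, the sets
\begin{equation}\label{eq:intro}
\bigl\{1+za(1+ca)\inv\bar z\;:\;z\in P,\ c\in\CJ,\ \bar zz+c+\bar c=1\bigr\},\qquad 1+a\in C_P(\sigma),
\end{equation}
are the superclasses of a supercharacter theory for $C_P(\sigma)$. It applies, for instance, to the group of normalised unitary units of the modular group algebra of a $2$-group. We prove it more generally for the subgroups defined by quadratic forms, which are needed for the orthogonal groups in characteristic $2$. In odd characteristic the theory is that of \cite{AFN}.

We then determine how much of the description in \cite{AFN} survives. If $\CJ$ is stable under multiplication by an element $\theta$ with $\theta+\bar\theta=1$, then every supercharacter is an explicit sum of additive characters (Theorem~\ref{thm:formula}). This covers the Sylow subgroups of the classical groups. For involutions of the second kind, the description by intersections and orbit sums holds unchanged in characteristic $2$ (Theorem~\ref{thm:orbit}). It also holds for the Sylow $2$-subgroups of $\Omega^\pm_{2m}(2^e)$ (Theorem~\ref{thm:classical}). For $Sp_{2m}(2^e)$ with $m\ge2$, however, the intersections are \emph{not} the superclasses of any theory, and \eqref{eq:intro} is the coarsest theory which refines them (Theorem~\ref{thm:sp}). The supercharacters in this case are found in Theorems~\ref{thm:values} and~\ref{thm:param}. When no such $\theta$ exists, we describe the supercharacters as spherical functions but give no closed formula for them. Remark~\ref{rmk:c4} shows that a formula by additive characters cannot hold in that generality.

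Our method is independent of \cite{AFN}. We embed $C_P(\sigma)\times C_P(\sigma)$ in the isometry group of a doubled form, as in the doubling method of Piatetski-Shapiro and Rallis \cite{GPR}, and let the larger group act on $C_P(\sigma)$ by fractional linear maps. We then use the principle, going back to Schur, that a permutation group containing both regular representations of a group determines a central Schur ring, and hence a supercharacter theory (see \cite{CMP,Hen}). Quadratic forms are handled by means of the form parameters of A. Bak \cite{Bak}.

\begin{notation}
Throughout, $\CA$ is a finite ring with identity, and $\sigma\colon a\mapsto\bar a$ is an \emph{involution} of $\CA$: an additive map with $\overline{ab}=\bar b\bar a$ and $\sigma^2=1$. We let $\CJ$ be a $\sigma$-invariant nilpotent subring of $\CA$ (without identity), and $P=1+\CJ$. We fix $\theta\in\CA$ with
$$\theta+\bar\theta=1.$$
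This costs no generality, since we may replace $\CA$ by $\CA[\omega]$, where $\omega$ is central, $\omega^2=\omega-1$ and $\bar\omega=1-\omega$. We do not assume that $\theta\CJ\subseteq\CJ$. We also fix a \emph{form parameter}, that is, an additive subgroup $\Lambda$ such that $\bar a\Lambda a\subseteq\Lambda$ for all $a\in\CA$ and
$$\Lambda_{\min}=\{a-\bar a:a\in\CA\}\subseteq\Lambda\subseteq\{a\in\CA:\bar a=-a\}=\Lambda_{\max}.$$
The group to be studied is
$$U=\{x\in P:\bar x\theta x-\theta\in\Lambda\}.$$
The sum of $\bar x\theta x-\theta$ and its conjugate is $\bar xx-1$. Hence $U\le C_P(\sigma)$, with equality if $\Lambda=\Lambda_{\max}$. By an \emph{intersection} we always mean a non-empty set of the form $(1+PaP)\cap U$.
\end{notation}

\section{Superclasses}\label{sec:classes}

For a matrix $g$ over $\CA$, let $g^*$ be its conjugate transpose. Let $\Lambda_2$ be the additive group of all $M\in\CM_2(\CA)$ with $M^*=-M$ and with both diagonal entries in $\Lambda$. Since $\Lambda_{\min}\subseteq\Lambda$, we have $\xi^*M\xi\in\Lambda$ for all $M\in\Lambda_2$ and all columns $\xi\in\CA^2$. Consequently $g^*\Lambda_2g\subseteq\Lambda_2$ for all $g\in\CM_2(\CA)$.

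The group $\Gamma=1+\CM_2(\CJ)$ acts on $\CJ$ by
$$\mat\alpha\beta\gamma\delta\cdot a=(\alpha a+\beta)(\gamma a+\delta)\inv.$$
Equivalently, $g\cdot a$ is determined by $g\binom a1\in\binom{g\cdot a}1P$. For $\eta\in\CA$ put $\Theta_\eta=\smat\eta100$, and define
$$H_\eta=\{g\in\Gamma:g^*\Theta_\eta g-\Theta_\eta\in\Lambda_2\},\qquad D_\eta=\{a\in\CJ:\bar a\eta a+\bar a\in\Lambda\}.$$
Then $H_\eta$ is a subgroup of $\Gamma$. We shall use $\eta=\theta$ here, and $\eta=0$ in Section~\ref{sec:cayley}.

\begin{lemma}\label{lem:stab}
The set $D_\eta$ is $H_\eta$-invariant. The stabiliser of $0$ in $H_\eta$ consists of the matrices
$$g(z,c)=\mat z0{\bar z\inv c}{\bar z\inv},\qquad z\in P,\quad c\in\CJ,\quad c+\bar z\eta z-\eta\in\Lambda,$$
and $g(z,c)\cdot a=za(1+ca)\inv\bar z$.
\end{lemma}

\begin{proof}
For $\xi=\binom a1$ we have $\xi^*\Theta_\eta\xi=\bar a\eta a+\bar a$. The condition $\xi^*\Theta_\eta\xi\in\Lambda$ is preserved when $\xi$ is multiplied on the left by an element of $H_\eta$, or on the right by an element of $P$. This proves the first assertion. An element of $\Gamma$ fixes $0$ if and only if it has the form $g=\smat z0\gamma\delta$. In that case
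$$g^*\Theta_\eta g-\Theta_\eta=\mat{\bar z\eta z+\bar z\gamma-\eta}{\bar z\delta-1}00.$$
This lies in $\Lambda_2$ if and only if $\delta=\bar z\inv$ and $c=\bar z\gamma$ satisfies the stated condition. The formula for the action is immediate.
\end{proof}

\begin{lemma}\label{lem:double}
We have $U=1+D_\theta$. For $u,v\in U$, the matrix $\smat u{u-v}0v$ lies in $H_\theta$, and it sends $x-1$ to $uxv\inv-1$ for every $x\in U$.
\end{lemma}

\begin{proof}
Let $x=1+a\in P$. Modulo $\Lambda$ we have $\theta a\equiv\bar a\bar\theta$, and so
$$\bar x\theta x-\theta=\bar a\theta a+\bar a\theta+\theta a\equiv\bar a\theta a+\bar a.$$
Thus $U=1+D_\theta$. Let $C=\smat1101$ and $\Delta=\diag(\theta,-\theta)$. Then
$$\Theta_\theta-C^*\Delta C=\mat0{\bar\theta}{-\theta}0\in\Lambda_2.$$
The matrix $d=\diag(u,v)$ satisfies $d^*\Delta d-\Delta\in\Lambda_2$. Hence $C\inv dC=\smat u{u-v}0v$ lies in $H_\theta$. It sends $a$ to $(ua+u-v)v\inv=uxv\inv-1$.
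\end{proof}

We write $H=H_\theta$, and let $H$ act on $U$ through the bijection $a\mapsto1+a$. Let $Q$ be the stabiliser of $1$. We define the \emph{superclasses} of $U$ to be the $Q$-orbits, and denote the set of them by $\CK$. By Lemma~\ref{lem:stab}, the superclass of $x=1+a$ is
\begin{equation}\label{eq:class}
K(x)=\bigl\{1+za(1+ca)\inv\bar z\;:\;z\in P,\ c\in\CJ,\ c+\bar z\theta z-\theta\in\Lambda\bigr\}.
\end{equation}
In particular, every intersection is a union of superclasses. For $\Lambda=\Lambda_{\max}$, the set \eqref{eq:class} is \eqref{eq:intro}, and so it depends neither on $\theta$ nor on $\CA$.

\section{Supercharacters}\label{sec:chars}

Let $V$ be the $H$-module of complex functions on $U$. For $\chi\in\Irr(U)$, let $M_\chi\subseteq V$ be the span of the matrix coefficients of a representation affording $\chi$. For $X\subseteq\Irr(U)$, put $V_X=\bigoplus_{\chi\in X}M_\chi$.

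\begin{theorem}\label{thm:main}
Let $\CJ$ be any $\sigma$-invariant nilpotent subring of $\CA$, and let $\Lambda$ be any form parameter.
\begin{enumerate}
\item There is a partition $\CX$ of $\Irr(U)$ such that the $V_X$, for $X\in\CX$, are the irreducible $H$-submodules of $V$.
\item The pair $(\CX,\CK)$ is a supercharacter theory for $U$. In particular, the sets \eqref{eq:intro} are the superclasses of a supercharacter theory for $C_P(\sigma)$.
\item For all $X\in\CX$, $f\in V_X$ and $x\in U$,
\begin{equation}\label{eq:spherical}
\frac1{|K(x)|}\sum_{y\in K(x)}f(y)=f(1)\,\frac{\varsigma_X(x)}{\varsigma_X(1)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Under left and right translations, the spaces $M_\chi$ are pairwise non-isomorphic irreducible $(U\times U)$-modules, and $V$ is their direct sum. By Lemma~\ref{lem:double}, these translations are induced by elements of $H$. Hence every $H$-submodule of $V$ is some $V_X$, and distinct submodules are non-isomorphic. Maschke's theorem now gives (1), and shows that $V$ is multiplicity-free.

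The group $H$ is transitive on $U$, so $V$ is induced from the trivial module of $Q$. By Frobenius reciprocity, the $Q$-fixed vectors in $V_X$ form a line for each $X\in\CX$. The $Q$-fixed vectors in $V$ form a space of dimension $|\CK|$. Therefore $|\CX|=|\CK|$, and clearly $\{1\}\in\CK$. The regular character of $U$ is supported on $\{1\}$, so it is fixed by $Q$. Hence so is its component in $V_X$, which is $\varsigma_X$. This proves (2).

The left side of \eqref{eq:spherical}, as a function of $x$, is the average of the $Q$-translates of $f$. It is thus a $Q$-fixed vector of $V_X$, hence a multiple of $\varsigma_X$. Evaluating at $1$ gives (3).
\end{proof}

Taking $f=\chi$ in \eqref{eq:spherical}, we see that two irreducible characters $\chi,\chi'$ belong to the same supercharacter if and only if $\chi/\chi(1)$ and $\chi'/\chi'(1)$ have the same average on every superclass. If $|\CJ|$ is a power of a prime $p$, then $H$ is a $p$-group. The sizes of the superclasses and the degrees $\varsigma_X(1)=\dim V_X$ are then powers of $p$. In characteristic $2$ the values are also tightly restricted.

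\begin{proposition}\label{prop:gauss}
If $2\CJ=0$, then all supercharacters of $U$ take values in $\mathbb Z[\sqrt{-1}]$.
\end{proposition}

\begin{proof}
As $U$ is a $2$-group, it suffices by Galois theory to show that $x^r\in K(x)$ for all $x=1+a\in U$ and all positive $r\equiv1\pmod4$. Give $\F_2((t))$ the continuous involution with $1+\bar t=(1+t)\inv$. Then $t\mapsto a$ defines a ring homomorphism $t\F_2[[t]]\to\CJ$ which respects the involutions. Put
$$t_r=(1+t)^r-1,\qquad c=t_r\inv-t\inv.$$
Since $t_r\equiv t\pmod{t^4}$, we have $c\in t^2\F_2[[t]]$. Also $t\inv+\bar t\inv=t_r\inv+\bar t_r\inv=1$. It follows that $\bar c=c$, and that $c=d-\bar d$ with $d=c/t\in t\F_2[[t]]$. So the image of $c$ lies in $\Lambda\cap\CJ$. Since $t(1+ct)\inv=t_r$, the claim follows from \eqref{eq:class} with $z=1$.
\end{proof}

\begin{remark}\label{rmk:c4}
Let $\CJ=t\F_2[t]/(t^3)$, with $\bar t=t+t^2$. Then $C_P(\sigma)=P$ is cyclic of order $4$, while $C_\CJ(\sigma)=\{0,t^2\}$ has order $2$. So there is no bijection to play the role of the Cayley transform. In \eqref{eq:intro} we must have $c\in\{0,t^2\}$, and so all superclasses are singletons. Thus $\sqrt{-1}$ occurs as a supercharacter value, which is impossible for a sum of additive characters of an $\F_2$-vector space.
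\end{remark}

\section{Supercharacters as sums of additive characters}\label{sec:cayley}

In this section we assume that
\begin{equation}\label{eq:hyp}
\theta\CJ\subseteq\CJ.
\end{equation}
Since $\bar\theta=1-\theta$, we also have $\CJ\theta\subseteq\CJ$. Put $\fu=\Lambda\cap\CJ$, and let $\fu^\circ$ be the group of characters of the additive group $\fu$. We define mutually inverse bijections $\Psi\colon P\to\CJ$ and $\Phi\colon\CJ\to P$ by
$$\Psi(1+a)=a(1+\theta a)\inv,\qquad\Phi(w)=1+w(1-\theta w)\inv.$$
For $\theta=\frac12$, the map $\Psi$ is twice the inverse Cayley transform. For $w\in\fu$, let
$$\CO(w)=\{z(w+wsw)\bar z:z\in P,\ s\in\fu\}.$$

\begin{lemma}\label{lem:cayley}
The map $\Psi$ takes $U$ onto $\fu$. It transforms the action of $H$ into that of $H_0$, which includes all translations of $\fu$. The superclasses of $U$ are the sets $\Phi(\CO(w))$, and every element of $\CO(w)$ arises from the same number of pairs $(z,s)$.
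\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, the matrix $T=\smat10\theta1$ normalises $\Gamma$. Since $T^*\Theta_0T=\Theta_\theta$, we have $THT\inv=H_0$. If $w=\Psi(1+a)$ and $y=1+\theta a$, then
$$T\binom a1=\binom w1y,\qquad\bar a\theta a+\bar a=\bar y\bar wy.$$
So $\Psi$ intertwines the two actions and maps $U$ onto $D_0=\fu$. For $t\in\fu$, the matrix $g=\smat1t01$ satisfies $g^*\Theta_0g-\Theta_0=\diag(0,\bar t)$. Thus $g\in H_0$, and $g$ acts as translation by $t$.

By Lemma~\ref{lem:stab}, the stabiliser of $0$ in $H_0$ consists of the $g(z,c)$ with $z\in P$ and $c\in\fu$. Moreover,
$$g(z,c)\cdot w=z(w+wsw)\bar z,\qquad\text{where }s=-c(1+wc)\inv.$$
For fixed $w$ we have $s=-g(1,w)\cdot c$, so $c\mapsto s$ is a permutation of $\fu$. The remaining assertions follow.
\end{proof}

For $\lambda\in\fu^\circ$ and $w\in\fu$, let
\begin{equation}\label{eq:phi}
\varphi_\lambda(w)=\frac1{|P|\,|\fu|}\sum_{z\in P}\sum_{s\in\fu}\lambda\bigl(z(w+wsw)\bar z\bigr),
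\end{equation}
which is the average of $\lambda$ over $\CO(w)$. Put $\Omega(\lambda)=\{\mu\in\fu^\circ:\varphi_\mu=\varphi_\lambda\}$.

\begin{theorem}\label{thm:formula}
Assume \eqref{eq:hyp}. The supercharacters of $U$ are precisely the functions
$$\sum_{\mu\in\Omega(\lambda)}\mu\circ\Psi=|\Omega(\lambda)|\,\varphi_\lambda\circ\Psi,\qquad\lambda\in\fu^\circ.$$
Moreover, $\Psi$ transforms the convolution of superclass functions on $U$ into convolution on the additive group $\fu$.
\end{theorem}

\begin{proof}
Identify $U$ with $\fu$ by means of $\Psi$. By Lemma~\ref{lem:cayley}, each $V_X$ is invariant under translations, so it is spanned by a subset $\Omega_X$ of $\fu^\circ$. The regular character of $U$ equals $\sum_{\mu\in\fu^\circ}\mu$. Taking components in $V_X$, we obtain $\varsigma_X=\sum_{\mu\in\Omega_X}\mu$. For $\lambda\in\Omega_X$, formula \eqref{eq:spherical} gives $\varphi_\lambda=\varsigma_X/|\Omega_X|$. Distinct supercharacters are not proportional, and so $\Omega_X=\Omega(\lambda)$. Finally, the functions $\varsigma_X/|U|$ are orthogonal idempotents for both convolutions, and they span the superclass functions.
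\end{proof}

In many cases the term $wsw$ can be dropped. We let $P$ act on $\fu$ by $w\mapsto zw\bar z$, and on $\fu^\circ$ by duality.

\begin{theorem}\label{thm:orbit}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item If $\fu=\{d-\bar d:d\in\CJ\}$, then the sets $\CO(w)$ are the $P$-orbits on $\fu$, and the sets $\Omega(\lambda)$ are the $P$-orbits on $\fu^\circ$.
\item If $\theta$ commutes with all elements of $\CJ$, then (1) applies, $\fu=C_\CJ(\sigma)$ and $U=C_P(\sigma)$. The superclasses of $U$ are then exactly the intersections.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $w=f-\bar f$ with $f\in\CJ$. For $e\in\CJ$ and $z=1+we$, we have
$$zw\bar z=w+w(e-\bar e-ew\bar e)w=w+w(d-\bar d)w,\qquad\text{where }d=e-ef\bar e.$$
If $e$ and $e'$ give the same $d$, then $e-e'=(e-e')f\bar e+e'f\,\overline{(e-e')}$, and so $e=e'$ by nilpotency. Hence $e\mapsto d$ is a permutation of $\CJ$, and $w+w\fu w$ lies in the $P$-orbit of $w$. So $\CO(w)$ is this orbit. It follows that $\varphi_\lambda$ is the average of the characters in the $P$-orbit of $\lambda$. By linear independence of characters, that orbit is $\Omega(\lambda)$.

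(2) If $w\in C_\CJ(\sigma)$, then $w=\theta w-\overline{\theta w}$. So (1) applies and $\fu=C_\CJ(\sigma)$, whatever $\Lambda$ is. Thus $U=\Phi(\fu)$ does not depend on $\Lambda$, and equals $C_P(\sigma)$.

Since $\Phi(w)-1\in wP$, it remains to show that if $w,w'\in\fu$ and $w'=xw\bar y$ with $x,y\in P$, then $w'$ lies in the $P$-orbit of $w$. Replacing $w'$ by $y\inv w'\bar y\inv$, we may assume that $w'=(1+e)w$ with $e\in\CJ$. Then $\bar w'=-w'$ gives $ew=w\bar e$. In the subring generated by $\theta$, define
$$c_1=\theta,\qquad c_k=-\theta\sum_{i=1}^{k-1}c_i\bar c_{k-i}\quad(k\ge2).$$
The sum is fixed by $\sigma$, so $c_k+\bar c_k+\sum_{i=1}^{k-1}c_i\bar c_{k-i}=0$ for $k\ge2$. For $z=1+\sum_kc_ke^k\in P$, we conclude that
$$zw\bar z=\Bigl(1+\sum_kc_ke^k\Bigr)\Bigl(1+\sum_k\bar c_ke^k\Bigr)w=(1+e)w.\qedhere$$
\end{proof}

With $\theta=\frac12$, part (2) recovers the theory of \cite{AFN}. If $\CJ$ is a $\kk$-algebra and $\sigma$ is \emph{of the second kind} (it induces an automorphism of order $2$ on $\kk$), then we may choose $\theta\in\kk$. So (2) applies to these involutions in every characteristic.

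\section{The classical groups}\label{sec:classical}

From now on, $\kk$ is a finite field of characteristic $2$, and $\CA=\CM_n(\kk)$. We put $q=|\kk|$ and $\psi(\alpha)=(-1)^{\Tr\alpha}$, where $\Tr$ is the absolute trace. We write $\epsilon$ for the antidiagonal permutation matrix, $E_{ij}$ for the matrix units, and $\ut_n$ for the algebra of strictly upper triangular matrices. Each of the following choices satisfies \eqref{eq:hyp}, and makes $U$ the standard Sylow $2$-subgroup of the group named.
\begin{enumerate}
\item For the unitary group, $q$ is a square and $\bar a=\epsilon a^\dagger\epsilon$, where $a^\dagger$ is the conjugate transpose. We take $\CJ=\ut_n$, $\theta\in\kk$ and $\Lambda=\Lambda_{\max}$.
\item For $Sp_{2m}(\kk)\cong O_{2m+1}(\kk)$, we take $n=2m$, $\bar a=\epsilon a\trp\epsilon$, $\CJ=\ut_n$, $\theta=\diag(I_m,0)$ and $\Lambda=\Lambda_{\max}$.
\item For $\Omega^+_{2m}(\kk)$, we take the data of (2), but with $\Lambda=\Lambda_{\min}$.
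\item For $\Omega^-_{2m}(\kk)$, we take $\sigma$ and $\Lambda$ as in (3), $\CJ=\{a\in\ut_n:a_{m,m+1}=0\}$, and $\theta=\diag\bigl(I_{m-1},\smat1\delta10,0\bigr)$ with $\Tr\delta=1$.
\end{enumerate}
In (3) and (4), $U$ consists of the elements of $P$ which preserve the quadratic form $v\mapsto v\trp\epsilon\theta v$.

A \emph{rook matrix} has at most one non-zero entry in each row and each column. We use the following parametrisation, due to Andr\'e and Yan (see \cite{Yan,DI}). Each two-sided $\UT_n(\kk)$-orbit on $\ut_n$ contains exactly one rook matrix. Each two-sided orbit on the dual group contains exactly one character
$$\nu_R(a)=\psi\Bigl(\sum_{i<j}R_{ij}a_{ij}\Bigr),\qquad R\in\ut_n\text{ a rook matrix}.$$

In cases (2)--(4) it is convenient to replace $w\in\fu$ by $S=w\epsilon$. Then $\fu$ becomes the space of symmetric matrices (in case (2)) or alternating matrices (in cases (3) and (4)) with $S_{ij}=0$ for $i+j>n$. The action of $P$ becomes \emph{congruence}, $S\mapsto zSz\trp$. Two elements $S,S'$ correspond to the same intersection if and only if $S'=xSy\trp$ for some $x,y\in P$.

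A symmetric rook matrix is a sum of \emph{loops} $\alpha E_{jj}$ and \emph{arcs} $b(E_{il}+E_{li})$, where $i<l$ and $\alpha,b\ne0$. We speak of the loop $j$ and the arc $(i,l)$, with \emph{labels} $\alpha$ and $b$. A \emph{marked rook matrix} is obtained by adding a term $dE_{ii}$ for each arc $(i,l)$. We call $d\in\kk$ the \emph{mark} of the arc, and say that the arc is \emph{marked} if $d\ne0$. Marks can be removed by adding multiples of row $l$ to row $i$, so they do not affect the two-sided orbit. The following elimination is standard; compare \cite{Sze}.

\begin{lemma}\label{lem:elim}
Every symmetric matrix is congruent to a marked rook matrix under the upper unitriangular group. If the matrix is alternating, then there are no loops and no marked arcs.
\end{lemma}

\begin{proof}
We may add a multiple of a row to an earlier row, provided that we do the same to the columns. Let $l$ be the last non-zero row of $S$. If $S_{ll}\ne0$, use row $l$ to clear the rest of column $l$, obtaining a loop. Otherwise, let $i<l$ be maximal with $S_{il}\ne0$. Use row $i$ to clear the rest of column $l$. Then use row $l$ to clear the entries of column $i$ outside rows $i$ and $l$. This gives an arc $(i,l)$ with some mark. Now continue with the remaining indices. The last assertion holds because congruence preserves alternating matrices.
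\end{proof}

\begin{theorem}\label{thm:classical}
For the unitary groups and for $\Omega^\pm_{2m}(\kk)$, the superclasses of $U$ are the intersections, and the supercharacters are the functions $\sum_{\mu\in\Omega}\mu\circ\Psi$, where $\Omega$ is a $P$-orbit on $\fu^\circ$. In cases (1) and (3), both are parametrised by the rook matrices in $\fu$.
\end{theorem}

\begin{proof}
In all three cases $\fu=\{d-\bar d:d\in\CJ\}$, so Theorem~\ref{thm:orbit}(1) applies. The superclasses are the intersections by Theorem~\ref{thm:orbit}(2) in case (1), and by Lemma~\ref{lem:elim} in case (3).

Consider case (4). The matrices $g_t=1+tE_{m,m+1}$ normalise $P$, preserve $\fu$, and represent the cosets of $P$ in $\UT_n(\kk)$. By Lemma~\ref{lem:elim}, it is enough to show the following: if $R\in\fu$ is a rook matrix and $S=g_tRg_t\trp\ne R$ lies in the same intersection as $R$, then $S$ is $P$-congruent to $R$. Since $S\ne R$, there is an arc $(i,m+1)$, with label $b$ say, and $S=R+tb(E_{im}+E_{mi})$. The rank of the submatrix with rows $m,m+2,m+3,\dots,n$ and columns $i,\dots,n$ is constant on intersections. It would be larger for $S$ than for $R$, unless $R$ has an arc $(i',m)$ with $i'>i$. So there is such an arc, and $S$ is obtained from $R$ by adding a multiple of row and column $i'$ to row and column $i$. This is a $P$-congruence.

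Now consider cases (1) and (3), in the original coordinates $w$. The rook matrix in $PwP$ lies in $\fu$, by its uniqueness in case (1) and by Lemma~\ref{lem:elim} in case (3). This parametrises the superclasses. Let $R\in\fu$ be a rook matrix, and let $a\in\CJ$ satisfy $\bar a=a$. The terms of $\sum R_{ij}a_{ij}$ off the antidiagonal occur in pairs with equal traces, and those on the antidiagonal have trace $0$. So $\nu_R(a)=1$, and $\lambda_R(d-\bar d)=\nu_R(d)$ defines $\lambda_R\in\fu^\circ$. Since $\lambda_R\bigl(z(d-\bar d)\bar z\bigr)=\nu_R(zd\bar z)$, distinct matrices $R$ give distinct $P$-orbits. By (S1), every orbit is obtained.
\end{proof}

\section{The symplectic groups}\label{sec:sp}

We now take up case (2), working with the symmetric matrices $S=w\epsilon$. In these coordinates,
\begin{equation}\label{eq:spclass}
\CO(S)=\{z(S+SWS)z\trp\},
\end{equation}
where $z$ runs over $P$, and $W=\epsilon s$ runs over the symmetric matrices with $W_{ij}=0$ for $i+j\le n+1$. Let $e_1,\dots,e_n$ be the standard basis of $\kk^n$. Put $F_j=\langle e_1,\dots,e_j\rangle$ and $Z_j=e_j+F_{j-1}$, so that $Z_j$ is the set of $j$th columns of elements of $P$.

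An arc $(i,l)$ is \emph{long} if $l>m$, and \emph{short} otherwise. A marked rook matrix in $\fu$ is \emph{reduced} if every marked arc $(i,l)$ satisfies the following conditions:
\begin{itemize}
\item it is short;
\item there is no loop $j$ with $i<j<l$;
\item there is no marked arc $(j,l')$ with $i<j<l'<l$.
\end{itemize}

\begin{theorem}\label{thm:sp}
Let $U$ be the above Sylow $2$-subgroup of $Sp_{2m}(\kk)$.
\begin{enumerate}
\item Each set $\CO(S)$ contains exactly one reduced matrix.
\item Consider any supercharacter theory for $U$ in which the intersections are unions of superclasses. Then each of its superclasses is contained in a member of $\CK$.
\item For $m\ge2$, the intersections are not the superclasses of a supercharacter theory.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $\CO(S)$ contains a reduced matrix. By Lemma~\ref{lem:elim}, we may assume that $S$ is a marked rook matrix. Let $(i,l)$ be a marked arc, with label $b$, which violates one of the conditions. If it is long, then $W=tE_{ll}$ is allowed in \eqref{eq:spclass}, and $S+SWS=S+tb^2E_{ii}$. Otherwise there is $j$ with $i<j<l$ and $S_{jj}\ne0$, such that row $j$ is supported in columns strictly between $i$ and $l$. Add $t$ times row and column $j$ to row and column $i$, and clear the new off-diagonal entries by means of row and column $l$. The net effect is to add $t^2S_{jj}E_{ii}$. In either case a suitable $t\in\kk$ removes the mark and changes nothing else. Repeating this, we reach a reduced matrix.

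Call a subset of $\fu$ \emph{forced} if its image under $\Phi$ is a union of superclasses in every theory as in (2). The sets corresponding to unions of intersections are forced. If $\CI$ and $\CL$ are two such sets, then $\Phi(\CI+\CL)=\Phi(\CI)\Phi(\CL)$ by the last assertion of Theorem~\ref{thm:formula}. Hence $\CI+\CL$ is forced. We claim that any two distinct reduced matrices $S$ and $S'$ are separated by a forced set. Since $(\CX,\CK)$ is itself a theory as in (2), the claim gives both the uniqueness in (1) and assertion (2).

The claim is clear if the underlying rook matrices differ, so suppose that they agree. Among the arcs whose marks in $S$ and $S'$ differ, choose $(i,l)$ with $l-i$ minimal. Let $b$ be its label, and let $d\ne d'$ be its marks in $S$ and $S'$. We may assume that $d\ne0$. Since $S$ is reduced, $l\le m$, and no loop or marked arc of $S$ lies strictly between $i$ and $l$. By minimality, the same is true of $S'$.

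Let $\rho(Y)$ be the rank of the submatrix of $Y$ with rows and columns $i,\dots,n$. This is constant on intersections. Put $\alpha=b^2/d$, and
$$\CI=\{Y\in\fu:\rho(Y)<\rho(S)\},\qquad\CL=\{\alpha vv\trp:v\in Z_l\}.$$
By Lemma~\ref{lem:elim}, $\CL$ corresponds to the intersection of the loop $\alpha E_{ll}$. So $\CI+\CL$ is forced. It contains $S$, because $\smat dbb\alpha$ is singular and hence $S+\alpha E_{ll}\in\CI$.

Suppose that $S'\in\CI+\CL$. Let $M$ be the submatrix of $S'$ with rows and columns $i,\dots,n$. Then $M+\alpha vv\trp$ has smaller rank than $M$, for some $v=(v_i,\dots,v_n)\trp$ with $v_l=1$ and $v_j=0$ for $j>l$. Take a vector $y$ in the kernel of $M+\alpha vv\trp$ but not in that of $M$. After rescaling, $My=v$ and $\alpha v\trp y=1$. Since the characteristic is $2$, this gives
$$1=\alpha\,y\trp My=\alpha\sum_{j\ge i}M_{jj}y_j^2.$$
Let $j>i$ with $M_{jj}\ne0$. If $j$ is a loop, then $j>l$, and so $M_{jj}y_j=v_j=0$. If $(j,l')$ is a marked arc, then $l'>l$, and so $M_{l'j}y_j=v_{l'}=0$. In both cases $y_j=0$. Finally, $by_i=v_l=1$. Thus $1=\alpha d'/b^2=d'/d$, a contradiction. This proves the claim.

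For (3), note that $E_{12}+E_{21}$ and $E_{12}+E_{21}+E_{11}$ are distinct reduced matrices in the same intersection. By (1), this intersection is not contained in a member of $\CK$. Now apply (2).
\end{proof}

We turn to the supercharacters. Let $f=\sum_{i\le j}f_{ij}x_ix_j$ be a quadratic form on $\kk^n$, and let $B$ be its polar form. On symmetric matrices, define $\lambda_f(S)=\psi\bigl(\sum_{i\le j}f_{ij}S_{ij}\bigr)$. Then
\begin{equation}\label{eq:lambda}
\lambda_f(\alpha vv\trp)=\psi(\alpha f(v)),\qquad\lambda_f\bigl(b(vy\trp+yv\trp)\bigr)=\psi(bB(v,y)).
\end{equation}
Every character of $\fu$ is the restriction of some $\lambda_f$, and the monomials $x_ix_j$ with $i+j>n$ do not affect this restriction. We write $\varphi_f$ for the corresponding function \eqref{eq:phi}. For $z\in P$ we have $\lambda_{f\circ z}(S)=\lambda_f(zSz\trp)$, and so $\varphi_{f\circ z}=\varphi_f$. For $l>m$, put
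$$N_l=\{v\in F_{n-l}:f(v)=0,\ B(v,F_{l-1})=0\}.$$
This is a subspace, because $F_{n-l}\subseteq F_{l-1}$.

\begin{theorem}\label{thm:values}
If $S\in\fu$ is reduced, then $\varphi_f(S)$ is the product of the following factors:
\begin{align*}
&q^{1-j}\sum_{v\in Z_j}\psi(\alpha f(v))&&\text{for each loop $j$, with label $\alpha$;}\\
&q^{1-i}\sum_{v\in Z_i\cap F_{l-1}^\perp}\psi\bigl(df(v)+bB(v,e_l)\bigr)&&\text{for each short arc $(i,l)$, with label $b$ and mark $d$;}\\
&q^{1-i}\sum_{v\in Z_i\cap N_l}\psi\bigl(bB(v,e_l)\bigr)&&\text{for each long arc $(i,l)$, with label $b$.}
\end{align*}
\end{theorem}

\begin{proof}
Write $S=\sum_\beta S_\beta$, where each $S_\beta$ is a loop, or an arc together with its mark. Choose $z\in P$, and an element $t_\beta\in\kk$ for each long arc, uniformly and independently at random. Put
$$Y_\beta=z(S_\beta+t_\beta E_{ii})z\trp\ \text{ for a long arc $(i,l)$},\qquad Y_\beta=zS_\beta z\trp\ \text{ otherwise}.$$
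For $W$ as in \eqref{eq:spclass}, the product $S_\beta WS_\beta$ equals $W_{ll}b^2E_{ii}$ for a long arc, and vanishes otherwise. By Lemma~\ref{lem:cayley}, $Y_\beta$ is therefore uniformly distributed on $\CO(S_\beta)$. The $Y_\beta$ involve disjoint sets of columns of $z$, so they are independent. By Theorem~\ref{thm:formula}, the distribution of $Y=\sum_\beta Y_\beta$ is a superclass function. On the other hand, taking $W$ diagonal in \eqref{eq:spclass} shows that $Y\in\CO(S)$. Hence $Y$ is uniformly distributed on $\CO(S)$, and $\varphi_f(S)$ is the product of the averages of the $\lambda_f(Y_\beta)$.

By \eqref{eq:lambda}, this average is the stated factor for a loop. For a short arc, it is the average of $\psi(df(v)+bB(v,y))$ over $v\in Z_i$ and $y\in Z_l$. Averaging over $y$ gives the second factor. For a long arc we also average over $d=t_\beta$, which imposes the condition $f(v)=0$.
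\end{proof}

It remains to choose one form $f$ for each supercharacter. Let $L\in\fu$ be a rook matrix consisting only of long arcs, and let $I(L)$ be the set of all $j\le m$ such that row $j$ of $L$ is zero. Consider the pairs $(L,[f_0])$, where $f_0$ is a quadratic form in the variables $x_j$, $j\in I(L)$, and $[f_0]$ is its class under upper unitriangular substitutions in these variables. (Orbits of quadratic forms under the Borel group are studied in \cite{San}.) To such a pair we attach the form
\begin{equation}\label{eq:normal}
f=f_0+\sum_{i<l}L_{il}x_ix_l.
\end{equation}

\begin{theorem}\label{thm:param}
The map $(L,[f_0])\mapsto\varphi_f\circ\Psi$ is a bijection onto the set of normalised supercharacters $\varsigma_X/\varsigma_X(1)$ of $U$.
\end{theorem}

\begin{proof}
The map is well defined because $\varphi_{f\circ z}=\varphi_f$. To prove that it is surjective, take an arbitrary form $f$. We discard the monomials $x_ix_j$ with $i+j>n$ whenever they appear. Then $f=f|_{F_m}+\sum_{l>m}h_lx_l$, where $h_l$ is the linear form $B(\cdot,e_l)$ on $F_{n-l}$. The space $N_l$ depends only on $f|_{F_{l-1}}$, and
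$$N_{l+1}=N_l\cap F_{n-l-1}\cap\ker h_l.$$
By Theorem~\ref{thm:values}, it follows that $\varphi_f$ is unchanged if $h_l$ is replaced by a linear form with the same restriction to $N_l$.

For $l=m+1,\dots,n$ in turn, we arrange that $f|_{F_l}$ has the shape \eqref{eq:normal}. Assume that $f|_{F_{l-1}}$ has this shape. If $h_l$ vanishes on $N_l$, replace it by $0$. Otherwise, let $i$ be minimal such that $h_l$ does not vanish on $N_l\cap F_i$. Choose $v\in N_l\cap Z_i$ with $b=h_l(v)\ne0$. Since $h_l$ vanishes on $N_l\cap F_{i-1}$, we may assume that it vanishes on $F_{i-1}$. Define $z\in P$ by
$$ze_i=v,\qquad ze_j=e_j+b\inv h_l(e_j)v\quad(i<j\le n-l),$$
and $ze_j=e_j$ for all other $j$. Replacing $f$ by $f\circ z$ turns $h_l$ into $bx_i$. As $v\in N_l$, we have $f(y+tv)=f(y)$ for all $y\in F_{l-1}$ and $t\in\kk$. So the effect on $f|_{F_{l-1}}$ is to set $x_i=0$. For each arc $(i',l')$ already constructed, $B(v,e_{l'})=0$ gives $v_{i'}=0$, and hence $i'\ne i$. Thus $f|_{F_l}$ has the required shape. This proves surjectivity.

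We finish by counting. The reduced matrices whose long arcs form $L$ are the matrices $L+S_0$, where $S_0$ is reduced and supported on $I(L)\times I(L)$. By the first paragraph of the proof of Theorem~\ref{thm:sp}, every symmetric matrix indexed by $I(L)$ is congruent to such an $S_0$ under the unitriangular group on $I(L)$. By Theorem~\ref{thm:sp}(1), this $S_0$ is unique. The dual of this space of symmetric matrices is the space of quadratic forms in the $x_j$, $j\in I(L)$. A finite group acting linearly on a finite vector space has as many orbits on it as on its dual \cite[Lemma~4.1]{DI}. So the number of pairs $(L,[f_0])$ equals the number of superclasses. By (S1), our surjection is a bijection.
\end{proof}

For example, the Sylow $2$-subgroup of $Sp_4(\kk)$ has $1+4(q-1)+3(q-1)^2$ superclasses, but only $1+4(q-1)+2(q-1)^2$ intersections.

\end{document}
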